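# A short proof of the Lekili–Maydanskiy theorem on rational homology balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lekili and Maydanskiy proved that the Stein rational homology ball $B_{p,q}$ has no closed exact Lagrangian submanifold when $p\neq2$, although it contains a Floer-theoretically essential torus and has non-zero symplectic cohomology. We give a short proof. The non-existence statement uses only closed holomorphic spheres in a ruled surface. A length–area inequality excludes surfaces with $\chi\le 0$. Projective planes are excluded because a rotation of the sphere has two fixed points. For the torus, we write down all the relevant discs.

## 1. Introduction

Let $p>q>0$ be coprime integers. Put
$$S=\{(x,y,z)\in\mathbb C^3: 2xy=1-z^p\},\qquad \phi_0=|x|^2+|y|^2+|z|^2,$$
and give $S$ the standard form $\omega=d\theta$, where $\theta=-\frac14\,d\phi_0\circ i$. The group $G$ of $p$-th roots of unity acts freely on $S$ by
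$$g\cdot(x,y,z)=(gx,\,g^{-1}y,\,g^qz),$$
and $B=B_{p,q}$ is the quotient $S/G$. The $A_{p-1}$ Milnor fibre $S$ is homotopy equivalent to a wedge of $p-1$ two-spheres. Hence $b_1(B)=0$, $\chi(B)=1$ and $H_2(B;\mathbb Q)=0$.

**Theorem** (Lekili–Maydanskiy [LM]).

1. *If $p\ne2$, then $B_{p,q}$ contains no closed exact Lagrangian submanifold, orientable or not.*
2. *$B_{p,q}$ contains a monotone Lagrangian torus $T$ with $HF^*(T;\mathbb F_2)\cong H^*(T;\mathbb F_2)$.*
3. *$B_{p,q}$ is non-empty: its symplectic cohomology is non-zero, over $\mathbb Z$ and over every field.*

We prove (2) over every field, using a local system with holonomy $\pm1$.

### Previous proofs

The proof of (1) in [LM] starts from Ritter's theorem [R] that closed exact Lagrangians in $S$ are spheres. That theorem uses twisted symplectic cohomology and hyperkähler deformations. It leaves the case of $\mathbb{RP}^2$ for even $p$. For this case [LM] use homological mirror symmetry for $S$, the classification of spherical objects in [IUU], the Floer computations of [KS], and a lemma on plane curves. Their proof of (2) deforms the torus and counts discs by induction, using Seidel's gluing and degeneration theorems for Lefschetz fibrations.

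Several parts now have alternatives.

- Wu [Wu] classified the Lagrangian spheres in $S$ up to Hamiltonian isotopy. This can replace mirror symmetry.
- Adaloglou, Bargalló i Gómez and Hauber [ABH] proved that every Lagrangian pinwheel in $B_{p,q}$ has type $(p,q)$. This more general result covers $\mathbb{RP}^2$, but no other closed surface. Its proof combines an almost toric compactification, rational blow-up, neck-stretching and an analysis of the adjunction formula.
- Leung and Li [LL] gave another proof that the symplectic cohomology is non-zero.

### What is new

The new contribution is the proof of (1). It uses no Floer theory, mirror symmetry, holomorphic buildings or classification theorem. In particular, it does not assume Ritter's theorem, and it reproves that theorem for $S$.

The main new step is the fixed point argument for $\mathbb{RP}^2$ in §4. Cutting along a Lagrangian sphere or projective plane and then studying rational curves is a known technique [BLW, ABH]. Here we do it equivariantly, and a single curve suffices.

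Section 3 follows the idea of Viterbo and Eliashberg that rational curves obstruct Lagrangians of negative curvature [EGH, §1.7]. It also uses the Stokes argument of [AS, Lemma 7.2]. We replace the usual passage to a limit building by a Cauchy–Schwarz estimate.

Section 5 replaces the gluing argument of [LM] by Auroux's method of lifting discs with Blaschke products [A, §3.3]. No novelty is claimed for that method.

## 2. A ruled compactification

Part (1) uses three textbook facts about holomorphic curves. Here $J$ is a compatible almost complex structure on a symplectic four-manifold $W$, which is closed and connected in (H1) and (H2).

**(H1) Existence** (Gromov, McDuff; see [M, We]). Let $F\subset W$ be an embedded symplectic sphere with $F\cdot F=0$. For every $J$, each point of $W$ lies on a connected union of simple $J$-spheres which, with positive multiplicities, represents $[F]$.

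**(H2) Positivity and adjunction** [MS, §2.6]. Simple $J$-spheres with different images have finitely many intersections, and each counts positively. A simple $J$-sphere $u$ satisfies $c_1(u)\le u\cdot u+2$.

**(H3) Monotonicity** [Si, §4.3]. Given $J$, a point $o$ and a small ball around $o$, there is $\hbar>0$ with the following property. Every non-constant $J$-curve through $o$ that is properly mapped to the ball has area at least $\hbar$.

We also use a fact from linear algebra. Suppose that $b^+(W)=1$ and that $F\neq0$ is a rational class with $F\cdot F=0$. Then
$$v\cdot F=0\ \text{ and }\ v\cdot v\ge0\quad\Longrightarrow\quad v\in\mathbb QF. \tag{2.1}$$

Let $X$ be the blow-up of $\mathbb P^1_x\times\mathbb P^1_z$ at the $p$ points where $x=0$ and $z^p=1$. Let $A$ be the proper transform of $\{x=0\}$, and put
$$F=\{x=\infty\},\qquad \Sigma=\{z=\infty\},\qquad \Delta=A\cup F\cup\Sigma .$$
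Setting $y=(1-z^p)/2x$ identifies $X\setminus\Delta$ with $S$. We have
$$A\cdot A=-p,\qquad A\cdot\Sigma=F\cdot\Sigma=1,\qquad F\cdot F=\Sigma\cdot\Sigma=A\cdot F=0 .$$
The residue form $\nu=dx\wedge dz/x$ is holomorphic and nowhere zero on $S$. It has simple poles along $A$ and $F$, and a double pole along $\Sigma$. So $c_1(X)$ is dual to $A+F+2\Sigma$.

The action of $G$ extends to $X$. On each component of $\Delta$ it is a faithful action by rotations, because $\gcd(p,q)=1$. Therefore
$$\text{a point of $\Delta$ fixed by some $g\ne1$ is fixed by all of $G$.}\tag{2.2}$$

**Lemma 1.** *For every compact $K\subset S$ there is a $G$-invariant Kähler form $\Omega$ on $X$ such that $\Omega|_S=d\lambda$, with $\lambda=\theta$ near $K$.*

*Proof.* The divisor $A+F+(p+1)\Sigma$ has positive intersection with $A$, $F$ and $\Sigma$. It also meets every other curve, since $S$ is affine. So it is ample by Nakai's criterion. Take $-\log$ of the norm of its defining section in a positively curved metric, and average over $G$. This gives an invariant exhausting function $\psi$ on $S$ such that $i\partial\bar\partial\psi$ extends to a Kähler form on $X$. Subtract a constant so that $\psi<0$ on $K$.

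Choose a smooth function $\sigma$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Choose a smooth convex function $\tau$ that vanishes on $(-\infty,0]$ and has slope $1$ on $[1,\infty)$. Put
$$\phi=\sigma(\psi)\,\phi_0+M\,\tau(\psi).$$
For $M>0$ this is strictly plurisubharmonic where $\psi\le1$ or $\psi\ge2$. For large $M$ it is also strictly plurisubharmonic on the compact set $\{1\le\psi\le2\}$. Take $\lambda=-\frac14\,d\phi\circ i$. ∎

Suppose that $K$ contains a Weinstein neighbourhood of a closed exact Lagrangian. There $\lambda$ differs from the canonical one-form by an exact form. After adding an exact form to $\lambda$, we may and will assume that the two agree near a given smaller closed Weinstein neighbourhood.

Call a closed connected symplectic four-manifold $(W,\Omega)$ a **model** if

- it contains a symplectic copy of a neighbourhood of $\Delta\subset X$;
- $b^+(W)=1$; and
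- $c_1(W)$ is rationally dual to $A+F+2\Sigma$.

Thus $X$ is a model. A compatible $J$ on a model is **admissible** if it equals the complex structure of $X$ near $\Delta$. A **vertical sphere** is a simple $J$-sphere $u$, not contained in $\Delta$, with $u\cdot F=0$.

**Lemma 2.** *Let $J$ be admissible on a model $W$, and put $E=\int_F\Omega$.*

*(a) For every non-empty compact $Z\subset W\setminus\Delta$, some vertical sphere of area at most $E$ meets $Z$ and is not contained in $Z$.*

*(b) If a vertical sphere $u$ meets $\Delta$, then $u^{-1}(\Delta)$ is a single point and $u\cdot u\ge-1$.*

*Proof.* (a) Apply (H1) at a point of $Z$. The components of the resulting curve have non-negative intersection numbers with $F$. Their weighted sum is $F\cdot F=0$, so all of them vanish. The curve is connected, and it meets $\Sigma$ because $F\cdot\Sigma=1$. So some component meets $Z$ without being contained in it. Its area is at most the total area $E$.

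(b) By positivity, $u$ misses $F$. By (H2) and (2.1),
$$1\le u\cdot A+2\,u\cdot\Sigma=c_1(u)\le u\cdot u+2\le2 .$$
So $u\cdot u\ge-1$. Moreover $u\cdot A+u\cdot\Sigma=1$, unless $u\cdot A=2$ and $u\cdot u=0$. In that case (2.1) would give $[u]\in\mathbb QF$ and hence $u\cdot A=0$, a contradiction. ∎

## 3. Surfaces with $\chi\le0$

**Proposition 3.** *$S$ contains no closed connected exact Lagrangian $V$ with $\chi(V)\le0$.*

Suppose that it does. Give $V$ a metric of curvature $\le0$. Scale the metric so that a Weinstein neighbourhood of $V$ contains the closed unit disc bundle $U\subset T^*V$. Fix $\Omega$ and $\lambda$ as in §2, with $\lambda$ canonical on $U$. This fixes $E$.

Let $Y=\partial U$ and $\alpha=\lambda|_Y$. The Reeb field $R$ of $\alpha$ generates the geodesic flow. Decompose tangent vectors to $Y$ as $v=\alpha(v)R+v^\perp$, with $v^\perp\in\ker\alpha$. Fix a $d\alpha$-compatible complex structure $j$ on $\ker\alpha$, and put
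$$|v|^2=\alpha(v)^2+d\alpha(v^\perp,jv^\perp).$$

The next lemma is a quantitative form of the absence of contractible closed geodesics.

**Lemma 4.** *There is a constant $c$ with the following property. If a loop $\gamma$ in $Y$ is contractible in $U$, and satisfies $\alpha(\dot\gamma)\ge0$ and $\int_\gamma\alpha\le E$, then*
$$\int_\gamma\alpha\le c\int|\dot\gamma^\perp| .$$

*Proof.* We take $c\ge E$, so we may assume $\int|\dot\gamma^\perp|\le1$. Then $\gamma$ has length at most $E+1$. It lifts to a closed loop in the unit cotangent bundle $\tilde Y$ of the universal cover $\tilde V$. Start the lift in a fixed compact fundamental domain. It then stays in a compact set that does not depend on $\gamma$.

Let $f\colon\tilde Y\to\mathbb R$ be the derivative along the geodesic flow of half the squared distance to a base point of $\tilde V$. The curvature is non-positive, so Hessian comparison gives $df(R)\ge1$. Enlarge $c$ so that $|df|\le c$ on the compact set above. Integrating over the lift gives
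$$0=\oint df\ \ge\ \int_\gamma\alpha-c\int|\dot\gamma^\perp| .\qquad ∎$$

*Proof of Proposition 3.* Write $T^*V\setminus V=\mathbb R_s\times Y$, with canonical form $e^s\alpha$. Fix a compatible $J_0$ on $T^*V$ that is cylindrical on $\{s\ge0\}$. This means that $J_0\partial_s=R$, and $J_0=j$ on $\ker\alpha$. Fix $o\in V$, and let $\hbar$ be given by (H3) for $J_0$ and a ball in $U$ around $o$.

Given $N>0$, push $J_0$ forward by fibrewise multiplication by $e^{-N}$. Restrict the result to $U$, and extend it to an admissible $J$ on $X$. Thus $J$ is cylindrical on $[-N,0]\times Y$.

By Lemma 2(a), some vertical sphere of area at most $E$ passes through $o$. It meets $\Delta$, because $\Omega|_S$ is exact. By Lemma 2(b), deleting one point leaves a proper $J$-holomorphic plane
$$u\colon\mathbb C\to S .$$

On the bounded open set $O=u^{-1}((-N,0)\times Y)$, write $u=(h,v)$. The Cauchy–Riemann equation says that $v^*\alpha=-dh\circ i$ and that $(dv)^\perp$ is complex linear. Hence $(dv)^\perp$ stretches all directions by the same factor $\kappa\ge0$, and $v^*d\alpha$ is $\kappa^2$ times the Euclidean area form.

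Let $t\in(-N,0)$ be a regular value of $h$. Let $P_t\subset\mathbb C$ be the preimage of the closed disc bundle of radius $e^t$. It is a compact surface with boundary $\Gamma_t=h^{-1}(t)$. On the positive unit tangent vector of $\Gamma_t$, the form $v^*\alpha$ takes the value $|\nabla h|>0$. Put
$$a(t)=\int_{\Gamma_t}v^*\alpha=\int_{\Gamma_t}|\nabla h| .$$

*Step 1: bounds on $a$.* By Stokes' theorem, $e^ta(t)$ is the area of $u|_{P_t}$. So it lies between $e^{-N}\hbar$ and $E$. For regular values $t<t'$ we also have
$$a(t')-a(t)=\int_{\{t<h<t'\}}\kappa^2\ge0 .$$
Thus $a$ is non-decreasing. Letting regular values tend to $-N$ and to $0$, we obtain
$$\hbar\le a(t)\le E,\qquad \int_O\kappa^2\le E. \tag{3.1}$$

*Step 2: the components of $P_t$ are discs.* The primitive $\lambda$ is defined on all of $S$ and equals $e^t\alpha$ along $u(\Gamma_t)$. This is where the exactness of $V$ is used. By Stokes' theorem, the restriction of $u$ to a bounded component of $\mathbb C\setminus P_t$ would have negative area. So there is no such component, and $P_t$ is a union of discs.

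*Step 3: the length–area inequality.* By Step 2, each circle of $\Gamma_t$ gives a loop that is contractible in $U$. By (3.1), Lemma 4 applies to each of these loops. Summing over them gives $a(t)\le c\int_{\Gamma_t}\kappa$. The coarea formula and the Cauchy–Schwarz inequality now give
$$Q:=\int_O|\nabla h|^2=\int_{-N}^0a(t)\,dt\ \le\ c\int_O\kappa\,|\nabla h|\ \le\ c\sqrt{EQ}.$$
Together with (3.1), this yields
$$N\hbar\le Q\le c^2E .$$
But $\hbar$, $c$ and $E$ do not depend on $N$. For large $N$ this is a contradiction. ∎

## 4. Projective planes

**Proposition 5.** *If $B_{p,q}$ contains a Lagrangian $L\cong\mathbb{RP}^2$, then $p=2$.*

*Proof.* There is no Lagrangian $\mathbb{RP}^2$ in $S$. Indeed $c_1(S)=0$, whereas $w_2(T\mathbb{RP}^2\otimes\mathbb C)=w_1(\mathbb{RP}^2)^2\ne0$. So the preimage of $L$ in $S$ consists of spheres, each of which double covers $L$. Therefore $p$ is even, and $G$ permutes these $p/2$ spheres transitively. The element $\iota=-1\in G$ acts on each of them as the antipodal map.

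*Step 1: cut out the spheres.* Give $L$ the metric of curvature $1$. Let $U\subset S$ be the preimage of a closed Weinstein neighbourhood of $L$ of small radius $\varepsilon$. Choose $\Omega$ and $\lambda$ as in §2, with $\lambda$ canonical near $U$.

The unit speed geodesic flow is a free circle action of period $2\pi$ near $\partial U$, and it commutes with $G$. Let $(W,\Omega)$ be the symplectic cut [L] obtained from $X\setminus\operatorname{int}U$ by collapsing the orbits in $\partial U$. The image of $\partial U$ is a disjoint union of symplectic spheres
$$C=C_1\sqcup\dots\sqcup C_{p/2}.$$
The group $G$ acts symplectically on $W$ and permutes the $C_k$ transitively. The lift of the antipodal map is the time-$\pi$ geodesic flow. So **$\iota$ fixes $C$ pointwise**, and it acts by $-1$ on the normal bundle of $C$.

The integral of $\lambda$ over a shrinking positive meridian of $C$ tends to $2\pi\varepsilon$. Stokes' theorem, applied to a representative transverse to $C$, therefore gives
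$$\int_v\Omega=-2\pi\varepsilon\,(v\cdot C)\qquad\text{for all }v\in H_2(W\setminus\Delta).\tag{4.1}$$
In particular $C_k\cdot C_k<0$. The normal circle bundle of $C_k$ is $\mathbb{RP}^3$, so $C_k\cdot C_k=-2$ and $c_1(C_k)=0$.

Thus $W$ arises from $X$ by replacing negative definite pieces with $c_1=0$ by other such pieces. The gluing is along rational homology spheres, across which rational second cohomology splits orthogonally. Hence $W$ is a model.

*Step 2: choose one sphere.* Take a $G$-invariant admissible $J$ on $W$. One is obtained by polar decomposition from an invariant metric that equals the Kähler metric near $\Delta$. The surface $C$ is $J$-holomorphic, since $TC$ is the $+1$-eigenspace of $d\iota$.

By Lemma 2(a), some vertical sphere $u$ meets $C$ and is not contained in $C$. Then $u\cdot C>0$. Since $u$ has positive area, (4.1) shows that $u$ meets $\Delta$. By Lemma 2(b), $u\cdot u\ge-1$ and $u^{-1}(\Delta)$ is one point. Let $e\in\Delta$ be the image of that point.

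*Step 3: for every $g\in G$, the images of $u$ and $gu$ are equal or disjoint.* Otherwise $u\cdot gu\ge1$. The class $v=[u]+[gu]$ then satisfies $v\cdot F=0$ and $v\cdot v\ge-1-1+2=0$. By (2.1), $v\in\mathbb QF$. This is impossible, since $v\cdot C>0$ and $F\cdot C=0$.

*Step 4: count fixed points.* The spheres $u$ and $\iota u$ share a point of $C$, so they have the same image. Hence $\iota e=e$.

Let $g$ generate $G$. By (2.2), $ge=e$. So $u$ and $gu$ intersect, and they too have the same image. Since $u$ is simple, $g\circ u=u\circ m$ for a Möbius transformation $m$ with $m^p=\mathrm{id}$. Such an $m$ has at least two fixed points, and only one point is mapped to $\Delta$. So $g$ fixes a point of $W\setminus\Delta$.

The action of $G$ on $W\setminus(\Delta\cup C)=S\setminus U$ is free, so this point lies on some $C_k$. Then $G$ preserves $C_k$. Since $G$ permutes the components of $C$ transitively, $p/2=1$. ∎

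**Proof of part (1).** Let $L\subset B$ be a closed connected exact Lagrangian. Each component of its preimage in $S$ is exact and finitely covers $L$. So $\chi(L)>0$ by Proposition 3. A Lagrangian sphere has self-intersection $-2$, which is impossible because $H_2(B;\mathbb Q)=0$. Hence $L\cong\mathbb{RP}^2$, and $p=2$ by Proposition 5. ∎

## 5. The essential torus

We use two general facts from Floer theory, versions of which are also used in [LM]. Let $T$ be a monotone Lagrangian torus, with a spin structure, in a Stein surface $M$ of finite type whose first Chern class is torsion. Let $\rho\colon H_1(T)\to\Bbbk^\times$ be a rank one local system over a field $\Bbbk$.

**(F1) The critical point criterion** (Cho–Oh [CO], Biran–Cornea [BC, §3.3]). Suppose that the holomorphic discs of Maslov index $2$ on $T$ are regular. Consider those with a boundary marked point mapped to a given generic point of $T$, counted with their orientation signs. If
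$$\sum_u\pm\,\rho(\partial u)\,[\partial u]=0\quad\text{in }H_1(T;\Bbbk),$$
then $HF^*(T,\rho)\cong H^*(T;\Bbbk)$.

**(F2) The closed–open map** (Seidel–Smith [Se, §5], Ritter–Smith [RS]). If $\Bbbk$ has characteristic $0$, then after extending scalars to the Novikov field there is a unital ring map $SH^*(M)\to HF^*(T,\rho)$. So $HF^*(T,\rho)\neq0$ implies $SH^*(M;\Bbbk)\ne0$.

**Proof of part (2).** Fix $r>1$ and put
$$\tilde T=\{|x|=|y|,\ |z|=r\}\subset S,\qquad T=\tilde T/G\subset B .$$
The angles $(\arg x,\arg z)$ identify $\tilde T$ with a torus on which $G$ acts by translations. So $T$ is also a torus. Give it the translation-invariant spin structure.

A disc in $(B,T)$ lifts uniquely to $(S,\tilde T)$ once a lift of one boundary point is chosen. Lifting preserves area, Maslov index, regularity and sign. We may therefore work in $S$.

*Monotonicity.* On $\tilde T$ we have
$$\theta=\tfrac14|1-z^p|\,d\arg(1-z^p)+\tfrac12r^2\,d\arg z,\qquad \nu=-z\;d\arg x\wedge d\arg z .$$
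The first form is pulled back from a positive one-form on the circle $|z|=r$. So $\tilde T$ is Lagrangian, and the area of a disc is a fixed positive multiple of the winding number of $z$ along its boundary. By the second formula, the Maslov index is twice that winding number. Hence $\tilde T$ and $T$ are monotone.

*The discs.* Let $u=(x,y,z)$ be a holomorphic map of the unit disc $D$, with boundary on $\tilde T$ and Maslov index $2$. Then $z$ has degree one, so after reparametrisation $z(w)=rw$. The function $2xy=1-r^pw^p$ has simple zeros $w_1,\dots,w_p$ in $D$. Let $I$ be the set of $k$ with $x(w_k)=0$, and put
$$b_k(w)=\frac{w-w_k}{1-\bar w_kw}.$$
Then $x=x_0\prod_{k\in I}b_k$ and $y=y_0\prod_{k\notin I}b_k$, where $x_0$ and $y_0$ have no zeros and $2x_0y_0=w^p-r^p$. On $\partial D$ we have $|x_0|=|y_0|$. By the maximum principle, $x_0/y_0$ is a constant of modulus one.

Fix a holomorphic square root $f$ of $(w^p-r^p)/2$ on $D$. We have shown that
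$$u(w)=\Big(e^{it}f(w)\prod_{k\in I}b_k(w),\ \ e^{-it}f(w)\prod_{k\notin I}b_k(w),\ \ rw\Big).$$
Conversely, every subset $I\subset\{1,\dots,p\}$ and every $t\in\mathbb R/2\pi\mathbb Z$ gives such a disc.

For each $I$, exactly one of these discs passes through a given point of $\tilde T$, and it does so once. Its boundary class is $\beta+|I|\,\delta$, where $\delta$ is the class of the $\arg x$ circle and $\beta$ is the class of the $\arg z$ circle.

*Regularity and signs.* Along $u$, the holomorphic vector fields $(ix,-iy,0)$ and $u'$ are everywhere independent. This is because $x$ and $y$ have no common zero and $z'=r$. They give a holomorphic isomorphism of bundle pairs
$$(u^*TS,\ u^*T\tilde T)\cong(\mathbb C,\mathbb R)\oplus(TD,T\partial D).$$
The summands have Maslov indices $0$ and $2$, so $u$ is regular.

The induced framing of $T\tilde T$ along $\partial u$ differs from the translation-invariant framing by a shear, so the two are homotopic. Thus the linearised problem, with its framing, reparametrisations and evaluation map, is the same for every $I$. All $2^p$ discs therefore have the same sign.

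*The sum.* Use the same letters for the images of $\delta$ and $\beta$ in $H_1(T)$. Since $G$ acts freely on the circle $|z|=r$, the class $\delta$ is the fibre class of the circle bundle $\arg(z^p)\colon T\to S^1$. So $\delta$ is primitive, and there is a homomorphism $\rho\colon H_1(T)\to\{\pm1\}$ with $\rho(\delta)=-1$. The sum in (F1) is
$$\pm\rho(\beta)\sum_{n=0}^p(-1)^n\binom pn\,(\beta+n\delta).$$
It vanishes, because for $p\ge2$ the polynomial $(1+w)^p$ and its derivative both vanish at $w=-1$. So $HF^*(T,\rho)\cong H^*(T;\Bbbk)$ over every field. Over $\mathbb F_2$ the local system $\rho$ is trivial. ∎

**Proof of part (3).** By (F2), the torus $T$ gives $SH^*(B)\neq0$ in characteristic $0$, and hence over $\mathbb Z$.

For fields of positive characteristic we use a covering argument noted in [LM]. Lift the Floer data from $B$ to $S$. Sending each contractible orbit to the sum of its $p$ lifts, and all other orbits to zero, is a chain map that preserves the unit. So $SH^*(B;\Bbbk)=0$ would imply $SH^*(S;\Bbbk)=0$.

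But $S$ contains a Lagrangian sphere, namely the set $\{|x|=|y|\}$ over a segment in the $z$-plane joining two $p$-th roots of unity. By Viterbo's theorem, a Liouville manifold containing a closed exact spin Lagrangian has non-zero symplectic cohomology (see [Se, §5a]). Hence $SH^*(B;\Bbbk)\neq0$. ∎
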